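# Proof of an Ising–Bloch Transition in the Type I Degenerate Optical Parametric Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domain walls of the two-field model of the type I degenerate optical parametric oscillator are studied analytically. For weak signal losses, positive signal detuning and negative pump detuning, we prove that the Ising wall undergoes a supercritical nonequilibrium Ising–Bloch transition. The threshold, and the velocity and chirality along the Bloch branch, are obtained in closed form at leading order. All instabilities of these walls are identified, and nonlinear stability is proved in their absence. A secondary Hopf bifurcation to oscillating Bloch walls is also established.

## 1. Introduction

Above threshold, a degenerate optical parametric oscillator (DOPO) can emit with either of two opposite phases, and regions of different phase are separated by domain walls. The field vanishes at the core of an Ising wall. In a Bloch wall it passes around zero, so the wall is chiral. In nongradient systems chirality generically causes motion, and its onset is the nonequilibrium Ising–Bloch (NIB) transition [1].

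For the type I DOPO this transition was suggested by Le Berre *et al.* [2] and found numerically by Pérez-Arjona *et al.* [3], who also observed oscillating and chaotic Bloch walls. It has been reported in type II oscillators [4], in the self-focusing parametrically driven nonlinear Schrödinger (PDNLS) equation [5], in a photorefractive experiment [6] and, recently, for breathing walls in a Kerr cavity model [7].

Analytical work has dealt mostly with other equations. There is a perturbation theory for the parametric Ginzburg–Landau equation [8], a treatment of an amended PDNLS equation [9], and a rigorous theory for FitzHugh–Nagumo systems [10]. The general criterion of [11] requires the wall and an adjoint mode, which are not known explicitly for the DOPO. At large negative pump detuning the DOPO reduces to the defocusing PDNLS equation, whose Ising wall is stable for every damping and driving [12]. To our knowledge, neither the NIB transition nor the existence of stable Bloch walls has been proved for the type I DOPO.

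In this paper we prove both, keeping the dynamics and diffraction of the two fields. We work near a point at which the signal obeys the $\phi^4$ wave equation and the leading nonlinear friction cancels. The next order can then drive a wall while damping every perturbation of its background. The results hold on an open set of the four DOPO parameters. This set does not contain the values $\gamma_0=\gamma_1$, $\Delta_0=2\Delta_1$ simulated in [3].

## 2. Model, homogeneous states and their stability

The mean-field equations for the pump $A_0$ and the signal $A_1$ are [3,13]

$$
\begin{aligned}
\partial_TA_0&=\gamma_0\left[-(1+i\Delta_0)(A_0-E)-A_1^2+ia_0\partial_X^2A_0\right],\\
\partial_TA_1&=\gamma_1\left[-(1+i\Delta_1)A_1+A_0A_1^*+ia_1\partial_X^2A_1\right].
\end{aligned}\tag{1}
$$

We take $X\in\mathbb R$, a uniform pump $E$, and the phase-matching relation $\gamma_1a_1=2\gamma_0a_0$. For equal decay rates this is the choice $a_1=2a_0$ of [3].

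We replace the four parameters by $(\varepsilon,s,G,\alpha)$ through the locally invertible change

$$
\Delta_0=-\frac1s,\qquad \frac{\gamma_1}{\gamma_0}=(1+s^2)G\varepsilon^4,\qquad
\Delta_1=\frac{4+\alpha\varepsilon^2}{8sG\varepsilon^4},\qquad E=\Delta_1+\frac{2}{sG\varepsilon^2}.\tag{2}
$$

Throughout,

$$s>1,\qquad 0<G<2+\tfrac27s^2,\qquad \alpha<G.\tag{3}$$

The parameters $(s,G,\alpha)$ range over a compact subset of (3), and $\varepsilon>0$ is sufficiently small. The control parameter is $\alpha$. "Smooth" means of class $C^m$ with $m$ as large as needed.

Put $\zeta=s+i$, $\kappa=s/(1+s^2)$, $g=sG\varepsilon^4$ and $D=\frac12+\frac18\alpha\varepsilon^2$. With

$$t=\frac{\gamma_0T}{\kappa},\qquad x=\frac{X}{\sqrt{ga_1}},\qquad A_1=e^{-i\pi/4}\sqrt{\frac{2}{g\kappa}}\,u,\qquad A_0=E+\frac wg,$$

Eqs. (1) become

$$
\begin{aligned}
u_t&=-gu+i\left[u_{xx}-Du+(D+2\varepsilon^2+w)u^*\right],\\
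w_t&=-\zeta^{-1}w+i\left[\tfrac12w_{xx}+2u^2\right].
\end{aligned}\tag{4}
$$

Now let $y=\varepsilon x$, $\tau=\varepsilon t$, $u=\varepsilon(U+i\varepsilon V)$ and $w=\varepsilon^2W$, where $W=N+iH$ and $U,V,N,H$ are real. With $\beta=2+\alpha/4$, Eqs. (4) are exactly equivalent to

$$V=U_\tau+\varepsilon HU+\varepsilon^2\left[V_{yy}-(\beta+N)V\right]+\varepsilon^3sGU,\tag{5a}$$

$$W=\zeta\left[2i(U+i\varepsilon V)^2-\varepsilon W_\tau+\tfrac i2\varepsilon^2W_{yy}\right],\tag{5b}$$

$$V_\tau=U_{yy}+(2+N)U+\varepsilon HV-\varepsilon^3sGV.\tag{5c}$$

**Lemma 1.** *Smooth solutions of (5) satisfy*

$$U_{\tau\tau}=U_{yy}+2U-2U^3+\varepsilon^2F_2+2s\varepsilon^3F+\varepsilon^4F_4,\tag{6}$$

*where*

$$
\begin{aligned}
F={}&2s^2U(U^2)_{\tau\tau\tau}+(s^2-1)U(U^2)_{\tau yy}+2(UU_\tau U_{\tau\tau}+U_\tau^3)\\
&-U^2U_{\tau yy}-(U^3)_{\tau yy}+\left[8(2s^2-1)U^4+(8+\alpha)U^2-G\right]U_\tau .
\end{aligned}\tag{7}
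$$

*The term $F_2$ is an odd polynomial in $U$ and its derivatives, invariant under $\tau\to-\tau$ and under $y\to-y$. The term $F_4$ is a polynomial in $\varepsilon$, $U$, $V$, $N$, $H$ and their derivatives.*

*Proof.* Substitute (5a) and (5b) repeatedly into themselves. Each substitution is exact and gains a power of $\varepsilon$. With $v=U_\tau$ and $Q=U^2$, the coefficients of the successive powers are

$$
\begin{aligned}
&V_0=v,\qquad N_0=-2Q,\qquad H_0=2sQ,\\
&V_1=2sU^3,\qquad N_1=2sQ_\tau,\qquad H_1=-2s^2Q_\tau,\\
&V_2=v_{yy}-\beta v+(2-4s^2)Qv,\\
&N_2=2v^2-8s^2Q^2-4s^2Q_{\tau\tau}-(s^2-1)Q_{yy},\\
&H_2=-2s\left[v^2+4Q^2-(s^2-1)Q_{\tau\tau}+Q_{yy}\right],\\
&V_3=H_2U+2s(U^3)_{yy}-2s\beta U^3+4sU^5-4sUv^2+sGU,\\
&N_3=-4sUV_2+8s(4s^2-3)U^3v-8svv_\tau+2s(3s^2-1)Q_{\tau\tau\tau}+2s(s^2-2)Q_{\tau yy}.
\end{aligned}
$$

Insert these into (5c). The term of order $\varepsilon$ is

$$N_1U+H_0v-\partial_\tau V_1=(4s+2s-6s)Qv=0.$$

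This is the cancellation for which (2) was chosen. The next two terms are

$$F_2=N_2U+H_0V_1+H_1v-\partial_\tau V_2,$$

$$2sF=N_3U+H_0V_2+H_1V_1+H_2v-sGv-\partial_\tau V_3 .$$

The first has the stated symmetries, and the second expands to (7). ∎

By the implicit function theorem, (5) has homogeneous states with $U=\pm1+O(\varepsilon^2)$ and $V=O(\varepsilon)$. We denote them by $(\pm u_\infty,w_\infty)$. Their intensity is $I=|u_\infty|^2=\varepsilon^2+O(\varepsilon^4)$.

**Lemma 2.** *Every perturbation $e^{\lambda t+ikx}$ of these states with real $k$ has $\operatorname{Re}\lambda<0$.*

*Proof.* Set

$$\delta=-\frac1{1+s^2},\quad \Omega_0=\delta+\tfrac12k^2,\quad \Omega_1=D+k^2,\quad n=\kappa^2+\Omega_0^2,\quad \omega^2=\Omega_1^2-D^2.$$

Rotate the phases so that $u_\infty$ is real. The stationary value of the coefficient of $iu^*$ in (4) is then $D-ig$, and the characteristic equation is

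$$\left[\lambda(\lambda+2g)+\omega^2\right]\left[(\lambda+\kappa)^2+\Omega_0^2\right]+8I\left[(\lambda+\kappa)(\lambda+g)-\Omega_0\Omega_1\right]+16I^2=0 .$$

Write it as $\lambda^4+b_1\lambda^3+b_2\lambda^2+b_3\lambda+b_4=0$. Clearly $b_1,b_2,b_3>0$. Since $\delta<0$ and $I$ is small, $b_4>0$ for all $k$.

The remaining Routh–Hurwitz condition is $\mathcal H=(b_3/b_1)(b_2-b_3/b_1)-b_4>0$. With $h=\kappa+g$,

$$\mathcal H(k)=4I\left[\kappa^2-D^2+2\kappa g+(\Omega_0+\Omega_1)^2\right]+\frac{g\kappa}{h^2}\left[(n-\omega^2)^2+4h(gn+\kappa\omega^2)\right].$$

The second bracket is a nonnegative polynomial in $k^2$, so it is at least its value at $k=0$ minus $Ck^2$. Hence

$$\mathcal H(k)\ge\frac{(G-\alpha)\varepsilon^4}{1+s^2}+O(\varepsilon^6)+\left[12I(\delta+D)-Cg\right]k^2 .$$

This is positive, because $\alpha<G$, $g=O(\varepsilon^4)$, and $\delta+\frac12>0$ for $s>1$. ∎

At leading order, the boundary $\alpha=G$ is the self-pulsing threshold of Lugiato *et al.* [14]. We shall also need the damping rate of long waves $e^{\Lambda\tau+iKy}$ with bounded $\Lambda$ and bounded real $K$. Linearizing (6) gives $\Lambda^2=-K^2-4+O(\varepsilon^2)$. Since $F_2$ is reversible, it does not contribute to the damping, and

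$$\operatorname{Re}\Lambda=-s\varepsilon^3\left[G-\alpha+6(s^2-1)K^2\right]+O(\varepsilon^4).\tag{8}$$

## 3. The Ising–Bloch transition

A travelling wall is a solution of (4) that depends on $x-ct$ and joins $(-u_\infty,w_\infty)$ to $(u_\infty,w_\infty)$. Its core is the minimum of $|u|$. As in [3,5], its chirality is $\chi=\operatorname{Im}(u^*u_x)$ at the core. We write

$$\Gamma=(1-c^2)^{-1/2},\qquad q=c\Gamma,\qquad P=q^2=\frac{c^2}{1-c^2}.$$

**Theorem 1.** *There is a threshold*

$$\alpha_{\rm IB}=5G-8-\tfrac87s^2+O(\varepsilon)<G\tag{9}$$

*with the following properties.*

*(i) For every $\alpha$ there is a stationary Ising wall, with $u$ odd and $w$ even.*

*(ii) For $\alpha>\alpha_{\rm IB}$ there are also two Bloch walls, mirror images of each other up to $u\to-u$. Their velocities $\pm c$ are given by*

$$\frac{c^2}{1-c^2}=\frac{7(\alpha-\alpha_{\rm IB})}{8(15s^2-7)}\,[1+O(\varepsilon)].\tag{10}$$

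*(iii) All these walls have the form $u=\varepsilon\tanh[\varepsilon\Gamma(x-ct)]+O(\varepsilon^2)$. At the core,*

$$\chi=\frac{\varepsilon^4c}{1-c^2}[1+O(\varepsilon)],\qquad |u|^2=\varepsilon^4P\,[1+O(\varepsilon)].\tag{11}$$

*Up to translation, no other travelling wall with $|c|\le3/4$ lies near these tanh profiles in the variables of (5).*

*Proof.* We first reduce the problem to a planar system. Travelling waves of (4) obey an ordinary differential equation of real dimension eight. At $\varepsilon=0$, the exponents $\nu$ of its linearization at the origin satisfy $\nu^2(\nu^2+c^2-1)=0$ for the signal. The pump exponents are not imaginary, because $\operatorname{Re}\zeta^{-1}=\kappa>0$.

For $|c|\le3/4$, the centre manifold theorem [15] therefore gives a two-dimensional invariant manifold containing all small bounded solutions. It is smooth in the parameters and respects the symmetries $u\to-u$ and $(x,c)\to(-x,-c)$.

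The functions $a=\operatorname{Re}u$ and $a_x$ are coordinates on this manifold. Tangency and the symmetry $u\to-u$ give

$$a_{xx}=O(\varepsilon^2r+r^3),\qquad \operatorname{Im}u=-ca_x+O(\varepsilon^2r+r^3),\qquad w=O(r^2),$$

where $r=|a|+|a_x|$. Put $a=\varepsilon U(z)$ with $z=y-c\tau$. It follows that $U''$, $V$, $W$ and their derivatives are smooth functions of $(U,U',\varepsilon)$ and the parameters, including at $\varepsilon=0$.

Thus (6) is a regular perturbation of the planar equation $(1-c^2)U''+2U-2U^3=0$. This equation has the kink $U=\theta(\xi)$, where $\theta=\tanh\xi$ and $\xi=\Gamma z$.

Next we determine when the kink persists. Let $U_-$ be the orbit leaving the left saddle and $U_+$ the orbit entering the right one, with $U_\pm(0)=0$. Walls near the kink are the zeros of

$$d=U_-'(0)-U_+'(0).$$

The symmetries make $d$ odd in $c$. Truncated after order $\varepsilon^2$, the planar equation is reversible and odd, so it has $d=0$.

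The first splitting therefore comes from $F$. It is given by the Melnikov integral, that is, the usual energy balance for perturbed kinks [16]. Multiplying the equation by $U'$ and integrating on each half-line gives

$$d/\Gamma=-2s\varepsilon^3\int F\,\theta'\,d\xi+O(\varepsilon^4).$$

Here $F$ is evaluated on the kink, with $\partial_\tau=-q\partial_\xi$ and $\partial_y=\Gamma\partial_\xi$. The substitution $d\xi=d\theta/(1-\theta^2)$ gives

$$
\begin{gathered}
\int\theta'^2=\tfrac{140}{105},\qquad\int\theta^2\theta'^2=\tfrac{28}{105},\qquad\int\theta^4\theta'^2=\tfrac{12}{105},\qquad \int\theta\theta'(\theta^2)'''=-\tfrac{160}{105},\\
\int\theta'(\theta\theta'\theta''+\theta'^3)=\int\theta'\left[\theta^2\theta'''+(\theta^3)'''\right]=\tfrac{64}{105}.
\end{gathered}
$$

Hence $\int F\theta'\,d\xi=-qM$, with

$$
\begin{aligned}
105M={}&-320s^2P-160(s^2-1)(1+P)+128P-64(1+P)\\
&+96(2s^2-1)+28(8+\alpha)-140G\\
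={}&28\left(\alpha-5G+8+\tfrac87s^2\right)-32(15s^2-7)P .
\end{aligned}\tag{12}
$$

We have obtained

$$d=2s\varepsilon^3c\,\Gamma^2\left[M+O(\varepsilon)\right],\tag{13}$$

where the error is smooth and even in $c$.

The root $c=0$ gives (i). Since $\partial_\alpha M>0$, the other roots form a smooth even curve $\alpha(c)$. This curve is $O(\varepsilon)$-close in $C^2$ to

$$5G-8-\tfrac87s^2+\tfrac87(15s^2-7)P(c).$$

It is therefore strictly convex, and setting $\alpha_{\rm IB}=\alpha(0)$ proves (9) and (10). At leading order, $\alpha<G$ is equivalent on this curve to

$$35G<70+10s^2-10(15s^2-7)P .\tag{14}$$

This forces $P<1$, so the whole branch in the range (3) has $|c|<3/4$.

Finally, $\operatorname{Im}(u^*u_x)=\varepsilon^4(UV'-VU')$. The core solves $UU'+\varepsilon^2VV'=0$. Along the Bloch branch, the core values of $U$ and $V$ are smooth and odd in $c$. They are thus $O(\varepsilon^2c)$ and $-c\Gamma[1+O(\varepsilon)]$, which proves (11). ∎

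In the original parameters, $g=\kappa\gamma_1/\gamma_0$ and $\varepsilon^2=g(E-\Delta_1)/2$. The threshold (9) then reads

$$g\Delta_1=\frac12+\frac{5g}{8s\varepsilon^2}-\Big(1+\frac{s^2}{7}\Big)\varepsilon^2+O(\varepsilon^3).$$

The right-hand side decreases with $\varepsilon$, so the transition can also be crossed by raising the pump in a fixed cavity.

## 4. Stability and dynamics of the walls

Let $\varphi=(u,w)$ be a wall of Theorem 1, and let $L$ be the linearization of (4) about it in the comoving frame. Translation invariance gives $L\varphi_x=0$. Define

$$S=154-58s^2+21\alpha-35G-8(99s^2-91)P .\tag{15}$$

**Theorem 2.** *Apart from the eigenvalues $0$, $\lambda_d$, $\lambda_s$ and $\lambda_s^*$, the spectrum of $L$ lies in $\operatorname{Re}\lambda<0$. The drift eigenvalue is*

$$\lambda_d=s\varepsilon^4(\alpha-\alpha_{\rm IB})[1+O(\varepsilon)]\times\begin{cases}\ \ \,2/5&\text{for the Ising wall},\\-4/5&\text{for the Bloch walls}.\end{cases}\tag{16}$$

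*The shape eigenvalue is simple, with*

$$\operatorname{Im}\lambda_s=\frac{\sqrt3\,\varepsilon}{\Gamma}+O(\varepsilon^3),\qquad\operatorname{Re}\lambda_s=\frac{s\varepsilon^4}{35}\left[S+O(\varepsilon)\right].\tag{17}$$

*If $\lambda_d<0$ and $\operatorname{Re}\lambda_s<0$, every solution of (4) that starts sufficiently close to the wall in $H^1(\mathbb R)$ converges exponentially to a translate of it.*

The damping is only of order $\varepsilon^4$, so the proof must exclude unstable eigenvalues at all frequencies. We treat high and low frequencies separately.

### 4.1. High frequencies

**Lemma 3.** *There is $R$, independent of $\varepsilon$, such that $L$ has no spectrum with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge R\varepsilon$. For fixed $\varepsilon$, the resolvent is bounded on this set, in $L^2$ and in $H^1$. The same holds uniformly for $L+b\partial_x$ with small real $b$.*

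*Proof.* Write $(L-\lambda)f=0$ as $Y'=\mathcal A(u,w)Y$, with $Y=(f,(1+|\lambda|)^{-1/2}f')\in\mathbb C^8$. If $J$ reverses the sign of the signal components, then $\mathcal A(-u,w)=J\mathcal A(u,w)J$.

Let $\mathcal A_0(\lambda)$ be the matrix for $\varepsilon=u=w=0$. For $\operatorname{Re}\lambda\geq0$, it has an imaginary eigenvalue $ik$ only if $\lambda=i(ck\pm k\sqrt{1+k^2})$. Both functions of $k$ are strictly monotone, with nonzero derivative. By compactness, three cases cover the half-plane. In each we single out some *critical* blocks of $\mathcal A_0$.

1. For small $\lambda$, there is one $2\times2$ signal block, with eigenvalues $\lambda/(c\pm1)+O(\lambda^2)$.
2. Near any $\lambda_0\ne0$, the critical blocks continue the imaginary eigenvalues of $\mathcal A_0(\lambda_0)$. There are two simple ones or none.
3. For large $\lambda$, the eight eigenvalues are asymptotic to the roots of $\nu^2=\pm i\lambda$ and $\nu^2=\pm2i\lambda$. They are simple and well separated, and each is a critical block.

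In cases 1 and 2, the remaining block is uniformly hyperbolic.

Let $\Pi_j^0$ be the spectral projections on the blocks, and $\Pi_j(u,w)$ their continuations. The matrix $\mathcal T=\sum_j\Pi_j\Pi_j^0=1+O(\varepsilon)$ block-diagonalizes $\mathcal A$. The total variation of the wall is $O(\varepsilon)$, so $\|\mathcal T^{-1}\mathcal T'\|_{L^1}=O(\varepsilon)$.

On each critical subspace $J=\pm1$, so the critical blocks are even in $u$. They therefore have the same limit at both infinities. They differ from it by $O(\varepsilon^2)$ over a length $O(1/\varepsilon)$, with exponential tails. The transformed system is thus

$$Z'=(\mathcal B+\mathcal R)Z,\qquad\|\mathcal R\|_{L^1}\le C\varepsilon,$$

where $\mathcal B$ is block diagonal and its critical blocks are constant.

By Lemma 2, these constant blocks have no imaginary eigenvalues. The remaining block is a small perturbation of a hyperbolic matrix, so it has a uniform exponential dichotomy [17]. In case 1, the critical block differs from that of $\mathcal A_0$ by $O(\varepsilon^2)$. For large $R$, its eigenvalues are then at least $|\lambda|/C$ apart.

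Consequently the Green function of $\partial_x-\mathcal B$ is bounded by

$$\frac{C}{\min(1,|\lambda|)}\,e^{-\sigma|x-x'|}$$

for some $\sigma=\sigma(\lambda,\varepsilon)>0$. For large $R$ and small $\varepsilon$, the Neumann series in $\mathcal R$ converges and gives the same bound for the full system. Hence $L-\lambda$ is invertible.

Since $L$ is skew-adjoint up to a bounded operator, it remains to bound the resolvent as $|\lambda|\to\infty$ in a vertical strip. There the signal exponents obey

$$\lambda+g=c\nu\pm i(\nu^2-D)+O(1/|\lambda|).$$

Taking real parts gives $|\operatorname{Re}\nu|\ge C_\varepsilon^{-1}|\lambda|^{-1/2}$. The pump exponents obey the same bound, because $\kappa>0$. A forcing term enters the first-order system with the factor $|\lambda|^{-1/2}$, so Young's inequality bounds the resolvent in $L^2$.

The bound in $H^1$ follows because $[\partial_x,L]$ is bounded. We used only the size and decay of the profile and Lemma 2, so $c$ may be replaced by $c+b$. ∎

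### 4.2. Low frequencies

Let $\lambda=\varepsilon\Lambda$ with $|\Lambda|\le R+1$. By Lemma 2, $L-\lambda$ is Fredholm of index zero for $\operatorname{Re}\lambda\ge0$ [18], so only eigenvalues need be considered.

**Reduction to a scalar equation.** Split $Y=(Y_c,Y_h)$ into the centre and hyperbolic parts for $\mathcal A_0(0)$. The planes $Y_h=\mathcal KY_c$ are invariant when $\mathcal K$ solves a matrix Riccati equation. At $\varepsilon=0$, this equation has $\mathcal K=0$ as a hyperbolic equilibrium.

Apply the centre manifold theorem to it together with the wall equation. This gives $\mathcal K=O(\varepsilon)$, smooth in $(a,a_x,\varepsilon,\lambda)$ and the parameters. Being the unique small bounded solution, $\mathcal K$ is analytic in $\lambda$. The difference $Y_h-\mathcal KY_c$ obeys a uniformly hyperbolic equation. Thus every *slow* solution, meaning one that grows at most like $e^{C\varepsilon|x|}$, lies in these planes.

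Let $\eta$ be the perturbation of $U$. On the planes, the perturbations of $V$ and $W$ are combinations of $\eta$ and $\eta_z$ with smooth coefficients. The coefficient of $\eta_z$ in the first is $-c+O(\varepsilon)$, so the linearization of (5c) can be solved for $\eta_{zz}$. All higher derivatives are then such combinations too.

Hence $\eta$ satisfies a second-order equation that agrees with the linearization of (6) through order $\varepsilon^3$. Let $p$ be the coefficient of $\eta_\xi$ in the expression for $\eta_{\xi\xi}$. At both infinities it tends to the same value $p_\infty=-2q\Lambda+O(\varepsilon^2)$. The substitution $\eta=\psi\exp(\frac12\int p\,d\xi)$ gives

$$\psi_{\xi\xi}=\left[\mu^2-6\operatorname{sech}^2\xi+\varepsilon^2\mathcal V\right]\psi,\qquad\mu^2=4+\Gamma^2\Lambda^2+O(\varepsilon^2),\qquad|\mathcal V|\le Ce^{-|\xi|}.$$

The exponents of $\eta$ at infinity are $\frac12p_\infty\pm\mu$. They are close to $\pm2$ at $\Lambda=0$, and by Lemma 2 they are never imaginary for $\operatorname{Re}\Lambda\ge0$. We may therefore take

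$$\operatorname{Re}\mu>\tfrac12|\operatorname{Re}p_\infty|.\tag{18}$$

Eigenvalues are the zeros of the Wronskian of the solutions $\psi\sim e^{\mp\mu\xi}$ at $\pm\infty$. These solve Volterra equations whose kernels are controlled uniformly for $\operatorname{Re}\mu\ge0$. The Wronskian is therefore that of the Pöschl–Teller potential with a uniform error:

$$-2\mu\,\frac{(\mu-1)(\mu-2)}{(\mu+1)(\mu+2)}+O(\varepsilon^2).$$

An eigenvalue thus requires $\mu$ to lie within $O(\varepsilon^2)$ of $0$, $1$ or $2$.

**The band edge, $\mu=O(\varepsilon^2)$.** Here $\Lambda$ is close to $\pm2i/\Gamma$. Fix the real number $k=\frac12\operatorname{Im}p_\infty(\Lambda)$. By (18), the dispersion function $(ik-\frac12p_\infty)^2-\mu^2$ is $O(\varepsilon^4)$ at $\Lambda$. Its derivative in $\Lambda$ is close to $-2\Gamma^2\Lambda\neq0$, so it has a zero within $O(\varepsilon^4)$ of $\Lambda$.

That zero describes a plane wave with real wavenumber on the background. By (8), its real part is at most $-\varepsilon^3/C$. This contradicts $\operatorname{Re}\Lambda\ge0$, so no unstable eigenvalue emerges from the band edge.

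**The drift mode, $\mu\approx2$.** There are two zeros near $\Lambda=0$. We use the standard relation between the Evans function and the splitting $d$ [18].

Choose solutions $\eta_\pm$ that decay at $\pm\infty$, are analytic in $\Lambda$, and equal $U'$ at $\Lambda=0$. Let $\mathcal W=\eta_-\eta_+'-\eta_-'\eta_+$ at $z=0$, where primes denote $\partial_z$. For $\varepsilon=0$,

$$\mathcal W=-\Gamma^5\Lambda^2\int\theta'^2d\xi+O(\Lambda^3)=-\tfrac43\Gamma^5\Lambda^2+O(\Lambda^3).$$

For $\varepsilon>0$, differentiate the eigenvalue equation in $\Lambda$ and the travelling-wave equation in $c$. The two results have opposite forcing terms. Hence $\partial_\Lambda\eta_\pm+\partial_cU_\pm$ is the $U$-component of a slow homogeneous solution. It decays at $\pm\infty$, so it is a multiple of $U'$.

Since $\partial_cU_\pm(0)=0$, we obtain the exact identity $\partial_\Lambda\mathcal W(0)=U'(0)\,\partial_cd$. The second zero is therefore

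$$\Lambda_d=\tfrac34\Gamma^{-4}\,\partial_cd\,[1+O(\varepsilon^2)].$$

Inserting (12) and (13) gives (16). The error is relative because $\partial_cd$ vanishes exactly at the bifurcation point.

The same comparison shows that a generalized eigenfunction forces $\partial_\Lambda\mathcal W=0$. Simple zeros are thus algebraically simple eigenvalues.

**The shape mode, $\mu\approx1$.** There is one simple zero near each of $\pm i\sqrt3/\Gamma$, and it is smooth in $\varepsilon$. The unperturbed mode is

$$e^{i\sqrt3(\tau/\Gamma-c\xi)}\psi,\qquad\psi=\theta\operatorname{sech}\xi .$$

Truncated after order $\varepsilon^2$, the problem is invariant under reflection combined with complex conjugation. Its simple eigenvalue thus stays imaginary. The order-$\varepsilon^3$ correction of the profile adds a real potential, which only shifts the frequency. The real part comes from the linearization $F'$ of (7), and the solvability condition gives

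$$\operatorname{Re}\Lambda_s=\tfrac32s\varepsilon^3m+O(\varepsilon^4),\qquad m=\frac{\operatorname{Im}\int\psi F'\psi\,d\xi}{\sqrt3\,\Gamma}.$$

In $F'$, derivatives of the perturbation act as $\partial_\tau=i\sqrt3\Gamma-q\partial_\xi$ and $\partial_y=\Gamma\partial_\xi-i\sqrt3q$. After division by $\sqrt3\Gamma$, the imaginary parts of $\partial_\tau$, $\partial_\tau^2$, $\partial_\tau^3$ and $\partial_\tau\partial_y^2$ are, respectively,

$$1,\qquad-2q\partial_\xi,\qquad3P\partial_\xi^2-3(1+P),\qquad(1+3P)\partial_\xi^2-3P.$$

The required integrals are

$$
\begin{gathered}
\int\psi^2=\tfrac23,\qquad\int\theta^2\psi^2=\tfrac25,\qquad\int\theta^4\psi^2=\tfrac27,\\
\int\theta'^2\psi^2=\tfrac{16}{105},\qquad\int(\theta\psi)'^2=\tfrac{46}{105},\qquad\int\theta^2\psi\psi''=-\tfrac27.
\end{gathered}
$$

The terms of (7) then contribute as follows.

| Term of $F$ | Contribution to $105\,m$ |
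|---|---|
| $2s^2U(U^2)_{\tau\tau\tau}$ | $-s^2(504+1056P)$ |
| $(s^2-1)U(U^2)_{\tau yy}$ | $-(s^2-1)(92+528P)$ |
| $2(UU_\tau U_{\tau\tau}+U_\tau^3)$ | $64P$ |
| $-U^2U_{\tau yy}-(U^3)_{\tau yy}$ | $120+864P$ |
| $[8(2s^2-1)U^4+(8+\alpha)U^2-G]U_\tau$ | $240(2s^2-1)+42(8+\alpha)-70G$ |

The sum is $2S$, which proves (17).

### 4.3. Nonlinear stability

Suppose $\lambda_d<0$ and $\operatorname{Re}\lambda_s<0$. Let $\Pi$ be the spectral projection on $\varphi_x$. We have shown that the resolvent of $L$ on $\ker\Pi\subset H^1$ is bounded for $\operatorname{Re}\lambda\ge0$. By the Gearhart–Prüss theorem [19], such a bound for the generator of a strongly continuous semigroup on a Hilbert space implies exponential decay.

In the comoving frame, write a nearby solution as $\varphi(\cdot+\ell(t))+f$ with $\Pi f=0$. The nonlinearity of (4) is quadratic and $H^1$ is an algebra. Hence

$$|\dot\ell|+\|f_t-Lf\|_{H^1}\le C\left(|\ell|+\|f\|_{H^1}\right)\|f\|_{H^1}.$$

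For small data, Duhamel's formula and Gronwall's inequality show that $f$ decays exponentially and that $\ell$ stays small and converges exponentially. This completes the proof of Theorem 2. ∎

### 4.4. Steady and oscillating Bloch walls

On the Bloch branch, (9) and (10) turn (15) into

$$S=2\left[35G-41s^2-7+8(35-27s^2)P\right]+O(\varepsilon).\tag{19}$$

By (14), its leading part is less than $2[63-31s^2-(366s^2-350)P]$. On the Ising branch, $S$ increases with $\alpha$ and joins (19) at $\alpha_{\rm IB}$. This gives a complete exchange of stability.

**Corollary.** *Let $s^2>63/31$, which includes all pump detunings $-2/3\le\Delta_0<0$. The Ising wall is nonlinearly stable for $\alpha<\alpha_{\rm IB}$ and spectrally unstable for $\alpha>\alpha_{\rm IB}$. The Bloch walls are nonlinearly stable along the whole branch in the range (3).*

For $s^2<35/27$, by contrast, $S$ increases along the Bloch branch and can change sign.

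**Theorem 3.** *Let $s^2<35/27$. Suppose that*

$$P_H=\frac{41s^2+7-35G}{8(35-27s^2)}$$

*is positive and satisfies (14). There is a value*

$$\alpha_H=\alpha_{\rm IB}+\tfrac87(15s^2-7)P_H+O(\varepsilon)<G$$

*such that the Bloch walls are nonlinearly stable for $\alpha_{\rm IB}<\alpha<\alpha_H$ and spectrally unstable for $\alpha>\alpha_H$. Oscillating Bloch walls bifurcate at $\alpha_H$. They are solutions of (4) that are periodic in time, and not stationary, in a uniformly moving frame.*

*Proof.* The expansion (17) may be differentiated in $\alpha$. By (19), $\lambda_s$ therefore crosses the imaginary axis transversally at a single value $\alpha_H$. Theorem 2 gives the statements on stability.

Fix $\varepsilon$. We seek $\varphi+\sum_jf_je^{ij\Omega t}$ in the frame of velocity $c+b$, with $f_{-j}=f_j^*$ and $(f_j)$ in the Banach algebra $\ell^1(\mathbb Z;H^1)$. The equations are

$$(ij\Omega-L-b\partial_x)f_j=b\,\delta_{j0}\,\varphi_x+\mathcal N(f)_j,$$

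with $\mathcal N$ quadratic. Let $\Pi_s$ be the spectral projection for $\lambda_s$, and $e_s$ an eigenfunction. Impose $\Pi f_0=0$ and $\Pi_sf_1=\rho e_s$, with $\rho>0$ small.

Take $(\alpha,\Omega,b)$ near $(\alpha_H,\operatorname{Im}\lambda_s,0)$. By Theorem 2 and Lemma 3, the linear operators have uniformly bounded inverses for $|j|\geq2$. For $j=0,\pm1$, the same holds on the complements of the critical eigenfunctions.

The contraction principle solves these complementary equations. The solution is continuous in $(\alpha,\Omega,b)$ and equals $2\rho\operatorname{Re}(e_se^{i\Omega t})+O(\rho^2+\rho|b|)$. The two remaining projections read

$$b=O(\rho^2+\rho|b|),\qquad i\Omega-\lambda_s(\alpha)=O(\rho+|b|),$$

with continuous right-hand sides.

By transversality, $(\alpha,\Omega)\mapsto i\Omega-\lambda_s(\alpha)$ is a local diffeomorphism. Brouwer's theorem on the set $|b|\le\rho^{3/2}$, $|i\Omega-\lambda_s|\le C\rho$ then gives a solution for every small $\rho$. Its first harmonic is nonzero, and its parameter is $\alpha=\alpha_H+O(\rho)$. ∎

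The hypotheses hold, for example, at $s^2=7/6$ and $G=3/2$. At leading order $P=(\alpha+11/6)/12$ on the Bloch branch, and increasing $\alpha$ produces the following sequence.

| Range of $\alpha$ | Behaviour |
|---|---|
| $\alpha<-11/6$ | stable Ising wall |
| $-11/6<\alpha<-5/6$ | unstable Ising wall, two stable Bloch walls |
| $\alpha=-5/6$ | Hopf bifurcation of the Bloch walls, at $c^2=1/13$ |
| $-5/6<\alpha<3/2$ | unstable steady walls on a background that is still stable |

## 5. Conclusions

We have proved that the type I DOPO has a supercritical NIB transition to nonlinearly stable Bloch walls. Its threshold, the velocity and chirality of the walls, and their critical growth rates are given by (9)–(11), (16) and (17). The sequence of Ising, steadily drifting and oscillating walls seen numerically in [3] is thereby established for the same equations.

The secondary instability here has a different origin from the one in [3], which was associated with a modulational instability of the background. In Theorem 3 the background is stable at every wavenumber, and the oscillation is the shape mode of the wall.

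The proofs require small $\varepsilon$, and we give no numerical bound for it. They do not cover the parameter values of [3], walls between roll patterns, or chaotic motion. The stability of the oscillating walls also remains open.
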